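\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection}{.5em}{}
\titleformat{\section}[block]{\bfseries\large}{\thesection}{.5em}{}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{Generic finite algebras: a short proof of a theorem of Bahturin and Olshanskii}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bahturin and Olshanskii found the asymptotic number of $m$-dimensional nonassociative algebras over a field of order $q$. They proved that almost all of these algebras have trivial automorphism group, are simple, are generated by one element, and have no proper subalgebras of dimension greater than $1$. We give a short elementary proof, with explicit estimates valid for all $q$ and all $m\ge3$. As a supplement, we answer their question about algebras without proper nonzero subalgebras: the share of these tends to $e^{-q/(q-1)}$.
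\end{abstract}

\tableofcontents

\section{Introduction and definitions}

\subsection{Subject of the paper.}

Let $\F$ be a field with $q$ elements. By an \emph{algebra} we mean an $\F$-space with a bilinear multiplication, subject to no identities. An algebra is \emph{cyclic} if one of its elements generates it. Write $\vp(m)$ for the number of isomorphism classes of algebras of dimension $m$. If $\cP$ is a property preserved by isomorphisms, and $\vp_\cP(m)$ of these classes have it, we call $\vp_\cP(m)/\vp(m)$ the \emph{share} of $\cP$. A property is \emph{generic} when its share tends to $1$ as $m\to\infty$. In all asymptotic statements $q$ is fixed. We put
\[
\gamma=\prod_{i=1}^\infty(1-q^{-i}),\qquad c=-\log_q\gamma,\qquad \exp_q(t)=q^t.
\]

The paper \cite{BO} by Bahturin and Olshanskii treats many questions on finite algebras and their varieties. We are concerned with its main enumerative result, which consists of the following claims (Theorems 21, 22 and 23, in Section 6 of that paper).
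\begin{enumerate}
\item[(i)] $\vp(m)=\exp_q(m^3-m^2+c-O(q^{-m}))$, and the share of algebras with a nontrivial automorphism decays exponentially.
\item[(ii)] Simplicity is generic.
\item[(iii)] Being cyclic and having no proper subalgebras of dimension greater than $1$ is generic.
\end{enumerate}

Most of the work in \cite{BO} goes into (i), on which (ii) and (iii) depend. An automorphism makes the algebra an $\F[t]$-module. According to the least number $r$ of generators of this module, separate estimates are made for $r\le 4m/5$, for $4m/5<r\le m-3$, and for $r=m-2,\,m-1$. They use three results on linear operators from \cite{BOGP} and a count of operators through their centralizers.

Two earlier papers are close to this topic. Verhulst \cite{V} expressed $\vp(m)$ by Burnside's lemma. He deduced that $\vp(m)\ge q^{m^3}/|\GL_m(\F)|$ and noted that this is asymptotically sharp for fixed $m$ and growing $q$. Bl\"aser, Li, Qiao and Rogovskyy \cite{BLQR} estimated the Burnside sum for bilinear maps $V\times V\to W$ under $\GL(V)\times\GL(W)$. Claim (i) can be derived from their more general Theorem 1.1, whose proof is a case analysis of rational normal forms. The general plan of showing that the identity dominates the Burnside sum is classical in the enumeration of graphs and relations \cite{Ob}. For the comparison of labelled and unlabelled probabilities in universal algebra, see Freese \cite{Fr}.

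We follow this classical plan. We also borrow from \cite{BO} the observation that an automorphism expresses some entries of a multiplication table through others. The simplification comes from Lemma \ref{lFix}: a single vector which is not an eigenvector gives an estimate strong enough for all nonscalar operators at once. So the operators need not be classified or counted. One line, formula (\ref{eMain}), then gives (i). It also reduces (ii) and (iii) to counting tables in which a given subspace is an ideal or a subalgebra, as is done in \cite{BO}.

The whole proof is in Section \ref{sGeneric}. Besides elementary linear algebra, it uses only the orbit--stabilizer formula and Burnside's lemma: the number of orbits of a finite group on a finite set is the average number of fixed points of its elements. Section \ref{sMinimal} is a supplement, which solves \cite[Problem 10]{BO}.

\subsection{Multiplication tables.}

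Fix an $\F$-space $V$ of dimension $m\ge3$, and let $\cC$ be the set of all algebras with underlying space $V$. Given any basis $e_1,\dots,e_m$, such an algebra is specified by an arbitrary \emph{table} of $m^2$ vectors $e_ie_j$. Thus $|\cC|=q^{m^3}$. We write $\Pr$ for the uniform probability on $\cC$. In any basis chosen in advance, the entries of the table are independent and uniformly distributed in $V$. Each of them lies in a given $d$-dimensional subspace with probability $q^{-(m-d)}$.

The group $G=\GL(V)$ acts on $\cC$ by transporting the multiplication. Its orbits are the isomorphism classes, and the stabilizer of $A$ is $\Aut A$. We set
\[
\Fix g=\{A\in\cC\mid g\in\Aut A\},\qquad N=\frac{q^{m^3}}{|G|},\qquad \ve=q^{-m(m-2)}.
\]

Recall that $|\GL_d(\F)|=q^{d^2}\prod_{i=1}^d(1-q^{-i})$. This is the number of ordered bases of a $d$-dimensional space. It exceeds $q^{d^2}/4$, because $\gamma\ge\frac12\left(1-\sum_{i\ge2}2^{-i}\right)=\frac14$. Since $V$ has $q^{md}$ ordered $d$-tuples of vectors, the number of its $d$-dimensional subspaces is less than
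\begin{equation}\label{eSub}
4q^{d(m-d)}.
\end{equation}

\section{Properties of almost all finite algebras}\label{sGeneric}

\subsection{Almost all algebras have trivial automorphism group.}

We first show that an automorphism recovers almost a whole row and column of the table from the other entries.

\begin{Lemma}\label{lFix}
If $1\ne g\in G$, then $|\Fix g|\le q^{m^3-2m^2+2m}$.
\end{Lemma}

\begin{proof}
If $g$ is a scalar $\lambda\ne0,1$, then the condition $\lambda xy=\lambda^2xy$ leaves only the zero multiplication. Otherwise there is a vector $v$ such that $v$ and $w=g(v)$ are linearly independent. Write $V=H\oplus\F w$ with $v\in H$. In any algebra from $\Fix g$, for all $x\in V$, we have
\[
wx=g\bigl(v\cdot g^{-1}(x)\bigr),\qquad xw=g\bigl(g^{-1}(x)\cdot v\bigr).
\]

Suppose that we are given the multiplication on $H\times H$ and the single product $vw$. Then we know $vx$ for all $x\in V$, and the first formula gives all $wx$. In particular it gives $wv$. Now we know $xv$ for all $x\in V$, and the second formula gives all $xw$. Hence an algebra in $\Fix g$ is determined by $(m-1)^2+1$ vectors, that is, by $m^3-2m^2+2m$ scalars.
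\end{proof}

Let $\psi(m)$ be the number of isomorphism classes of $m$-dimensional algebras $A$ with $\Aut A\ne\{1\}$.

\begin{Thm}\label{tAut}
We have $N\le\vp(m)\le(1+\ve)N$ and $\psi(m)/\vp(m)\le2q^{-m(m-2)}$. In particular,
\[
\vp(m)=\exp_q\bigl(m^3-m^2+c-O(q^{-m})\bigr),
\]
where the subtracted term is positive for all large $m$.
\end{Thm}

\begin{proof}
The orbit $[A]$ of an algebra $A$ has $|G|/|\Aut A|$ elements. Summing over the orbits, we get $\sum_{[A]}1/|\Aut A|=N$. The same number $N$ is the contribution of $g=1$ to Burnside's formula for $\vp(m)$. By Lemma \ref{lFix} and the inequality $N\ge q^{m^3-m^2}$, it follows that
\begin{equation}\label{eMain}
\sum_{[A]}\Bigl(1-\frac1{|\Aut A|}\Bigr)=\vp(m)-N=\frac1{|G|}\sum_{g\ne1}|\Fix g|\le q^{m^3-2m^2+2m}\le\ve N.
\end{equation}
All terms on the left are nonnegative, and $\psi(m)$ of them are at least $\frac12$. So $N\le\vp(m)\le(1+\ve)N$ and $\psi(m)\le2\ve N\le2\ve\vp(m)$.

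Finally, the formula for $|G|$ gives $\log_qN=m^3-m^2+c-\delta_m$, where
\[
\delta_m=-\sum_{i>m}\log_q(1-q^{-i})\sim\frac{q^{-m}}{(q-1)\ln q}.
\]
Replacing $N$ by $\vp(m)$ changes the logarithm by $O(\ve)=o(q^{-m})$.
\end{proof}

\begin{Remark}
Formula (\ref{eMain}) shows that $\psi(m)\le2\exp_q(m^3-2m^2+2m)$. The proof in \cite{BO} gives the bound $\exp_q(m^3-\frac75m^2)$ for large $m$.
\end{Remark}

The same formula allows us to count tables in place of isomorphism classes.

\begin{Cor}\label{cShare}
The share of any property $\cP$ differs from $\Pr(\cP)$ by at most $\ve$.
\end{Cor}

\begin{proof}
Keep on the left of (\ref{eMain}) only the orbits with property $\cP$. The sum of $1/|\Aut A|$ over them is $N\Pr(\cP)$, so $\vp_\cP(m)\le(\Pr(\cP)+\ve)N$. As $N\le\vp(m)$, the share of $\cP$ is at most $\Pr(\cP)+\ve$. For the lower bound, apply this to the negation of $\cP$.
\end{proof}

\subsection{Almost all algebras are simple.}

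It remains to take two sums over the subspaces of $V$. The first one deals with ideals.

\begin{Thm}\label{tSimple}
The share of nonsimple algebras is at most $2mq^{-m(m-2)}$. Hence simplicity is generic.
\end{Thm}

\begin{proof}
Fix a subspace $U$ of dimension $d$, where $1\le d\le m-1$, and a basis of $V$ whose first $d$ vectors span $U$. If $U$ is an ideal, it contains the $md$ entries $e_ie_j$ with $j\le d$. The latter event has probability $q^{-md(m-d)}$. By (\ref{eSub}), the probability that there is a proper nonzero ideal is at most
\[
4\sum_{d=1}^{m-1}q^{-(m-1)d(m-d)}\le4(m-1)q^{-(m-1)^2}\le2(m-1)\ve.
\]
Now apply Corollary \ref{cShare}.
\end{proof}

\subsection{Almost all algebras are cyclic.}

The second sum deals with subalgebras.

\begin{Thm}\label{tCyclic}
The share of algebras which are not cyclic, or have a proper subalgebra of dimension greater than $1$, is at most $10q^{-2(m-2)}$. In particular, it tends to $0$.
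\end{Thm}

\begin{proof}
With $U$ and the basis as above, $U$ is a subalgebra exactly when it contains the $d^2$ entries $e_ie_j$ with $i,j\le d$. This has probability $q^{-d^2(m-d)}$. For $2\le d\le m-1$ we have $(d-1)(m-d)\ge m-2$. So, by (\ref{eSub}), the probability that there is a proper subalgebra of dimension greater than $1$ is at most
\[
4\sum_{d=2}^{m-1}q^{-d(d-1)(m-d)}\le4\sum_{d\ge2}q^{-d(m-2)}\le8q^{-2(m-2)}.
\]

If an algebra has no such subalgebra, it is generated by any element $a$ with $a^2\notin\F a$. Fix one basis of $V$. Then such an algebra is cyclic unless $e_i^2\in\F e_i$ for all $i$, an event of probability $q^{-m(m-1)}$ in $\cC$. By Corollary \ref{cShare}, the share in question is at most
\[
8q^{-2(m-2)}+q^{-m(m-1)}+\ve\le10q^{-2(m-2)}.\qedhere
\]
\end{proof}

This completes the proof of claims (i)--(iii).

\section{Algebras without proper subalgebras}\label{sMinimal}

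Let $\omega(m)$ be the number of isomorphism classes of $m$-dimensional algebras with no proper nonzero subalgebras. Bahturin and Olshanskii ask whether $\limsup_{m\to\infty}\omega(m)/q^{m^3-m^2}$ is positive \cite[Problem 10]{BO}. The standard sieve argument for Poisson limits shows that it is. It also shows that the exception made for dimension $1$ in Theorem \ref{tCyclic} is necessary.

\begin{Thm}\label{tMinimal}
Let $\mu=q/(q-1)$. Then
\[
\lim_{m\to\infty}\frac{\omega(m)}{\vp(m)}=e^{-\mu}\qquad\mbox{and}\qquad\lim_{m\to\infty}\frac{\omega(m)}{q^{m^3-m^2}}=\frac{e^{-\mu}}{\gamma}.
\]
\end{Thm}

\begin{proof}
By Theorem \ref{tAut}, the second limit follows from the first. Let $p_m$ be the probability that none of the $n=(q^m-1)/(q-1)$ lines (one-dimensional subspaces) of $V$ is a subalgebra. By Corollary \ref{cShare} and Theorem \ref{tCyclic}, it suffices to prove that $p_m\to e^{-\mu}$.

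Fix $k\ge1$; the implied constants below depend on $k$ and $q$. Let $S_k$ be the sum, over all sets of $k$ lines, of the probability that all these lines are subalgebras. By (\ref{eSub}), for each $d<k$ there are $O(q^{dm})$ sets whose span has dimension $d$. So there are $(1+o(1))n^k/k!$ sets of linearly independent lines. For each of the latter, the probability is $q^{-k(m-1)}$, since vectors spanning the lines can be included in a basis. As $nq^{-(m-1)}\to\mu$, these sets contribute $\mu^k/k!+o(1)$ to $S_k$.

Now take a set whose span has dimension $d<k$. Choose a basis of $V$ so that $\F e_1,\dots,\F e_d$ belong to the set. Some other line of the set is spanned by a vector $u=\sum_{i\le d}a_ie_i$ with at least two nonzero coefficients, say $a_1$ and $a_2$. The entry $e_1e_2$ occurs in $u^2$ with coefficient $a_1a_2\ne0$. Therefore $u^2$ is uniformly distributed in $V$ even after all other entries have been fixed. So the $d+1$ lines $\F e_1,\dots,\F e_d,\F u$ are all subalgebras with probability $q^{-(d+1)(m-1)}$. Thus the dependent sets contribute $O(q^{-m})$, and $S_k\to\mu^k/k!$.

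Put $S_0=1$. The truncated inclusion--exclusion formula (Bonferroni's inequalities) gives, for every $t\ge0$,
\[
\sum_{k=0}^{2t+1}(-1)^kS_k\le p_m\le\sum_{k=0}^{2t}(-1)^kS_k.
\]
Letting first $m$ and then $t$ tend to infinity, we obtain $p_m\to e^{-\mu}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BO} Yu. Bahturin, A. Olshanskii, \emph{Locally finite varieties of nonassociative algebras}, arXiv:2603.09655 (2026).

\bibitem{BOGP} Yu. Bahturin, A. Olshanskii, \emph{On generic properties of nilpotent algebras}, arXiv:2406.15631 (2024).

\bibitem{BLQR} M. Bl\"aser, Y. Li, Y. Qiao, A. Rogovskyy, \emph{On average orders of automorphism groups of bilinear maps over finite fields}, arXiv:2503.07299 (2025).

\bibitem{Fr} R. Freese, \emph{On the two kinds of probability in algebra}, Algebra Universalis \textbf{27} (1990), 70--79.

\bibitem{Ob} W. Oberschelp, \emph{Kombinatorische Anzahlbestimmungen in Relationen}, Math. Ann. \textbf{174} (1967), 53--78.

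\bibitem{V} N. D. Verhulst, \emph{Counting finite-dimensional algebras over finite fields}, Results Math. \textbf{75} (2020); arXiv:1909.03717.

\end{thebibliography}

\end{document}
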